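# When does a static metric maximize total mean curvature?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miao, Shi and Tam proved, under an eigenvalue hypothesis, that the critical points of weighted total mean curvature are the static metrics. They asked whether the Euclidean and hyperbolic metrics are maximizers on general domains, as they are on strictly convex ones. We remove the eigenvalue hypothesis and find a pointwise boundary condition that is necessary for a local maximum. For mean-convex domains in $\mathbb R^n$ and $\mathbb H^n$, we show that this condition is the sharp threshold in every dimension $n\ge3$. Both questions have negative answers. In $\mathbb R^3$, the Euclidean metric is a maximizer exactly when the domain is convex. We also prove a corrected inequality valid on all domains.

## 1. Introduction

Let $\Omega$ be a compact connected manifold of dimension $n\ge3$ with smooth nonempty boundary $\Sigma$, and put $m=n-1$. All metrics are smooth. We write $\nu$ for the outward normal, $A$ for the second fundamental form, and $H=\operatorname{tr}A$, so that Euclidean balls have $H>0$.

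Fix a metric $\gamma$ on $\Sigma$ and a constant $K$. Let $\mathcal M$ be the set of metrics on $\Omega$ that have scalar curvature $K$ and induce $\gamma$. For a smooth function $\phi\not\equiv0$ on $\Sigma$, put
$$F_\phi(g)=\int_\Sigma \phi H_g .$$
A metric $g\in\mathcal M$ is *critical* if $F_\phi$ has zero derivative at $g$ along every smooth curve in $\mathcal M$. A *static potential* of $g$ is a solution of
$$L^*N:=\nabla^2N-(\Delta N)g-N\operatorname{Ric}=0 .$$

### Known results

Miao, Shi and Tam [MST, Theorem 2.1] proved the following. *If the first Dirichlet eigenvalue of $-(m\Delta_g+K)$ is positive, then $g$ is critical if and only if it has a static potential with boundary value $\phi$.*

Their motivating examples are domains in $\mathbb R^n$ (we set $\kappa=0$) and in $\mathbb H^n$ ($\kappa=1$). We call these *model domains* and denote their standard metric by $b$ and its mean curvature by $H_0$. Here $K=-n(n-1)\kappa$, and $N=1$ or $N=\cosh\operatorname{dist}(o,\cdot)$ for a fixed point $o$. The inequality at issue is
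$$\int_\Sigma NH_g\le\int_\Sigma NH_0 \tag{1}$$
for metrics $g$ with $R_g\ge K$, $H_g>0$ and the same boundary metric as $b$.

Shi and Tam proved (1) for strictly convex domains in $\mathbb R^n$ [ST1], and in $\mathbb H^3$ with $o\in\Omega$ [ST2]. The introduction of [MST] asks whether (1) holds for general domains in $\mathbb R^3$ and in $\mathbb H^3$. To my knowledge, both questions have remained open. The closest results are these.

- Inequality (1) holds for weakly convex domains in $\mathbb R^3$ (see [ST3]). It also holds in $\mathbb R^n$ for star-shaped mean-convex boundaries of positive scalar curvature [EMW].
- Without convexity, Hijazi and Montiel [HM] proved $\int H_g\le\int H_0^2/H_g$. A hyperbolic version is in [HMR]. Bär [B1] proved $\int H_g\le2(|\Sigma|\int H_0^2)^{1/2}$; see also [FHH].
- Without a lower bound on $H_g$, total mean curvature is unbounded above [B2, W]. On model domains this requires $\min H_g\to-\infty$, so it does not decide (1).
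- Mondal and Yau [MY] studied the second variation in transverse-traceless directions on strictly convex Euclidean domains. Local rigidity under the pointwise assumption $H_g\ge H_0$ is treated in [MT, QY].

### New results

For a static potential $N$, define a symmetric tensor on $\Sigma$ by
$$S=S_N=N\,(H\gamma-A)+(\partial_\nu N)\,\gamma .$$

**Theorem A.** *Let $g\in\mathcal M$. No eigenvalue hypothesis is made.*

(a) *The metric $g$ is critical for $F_\phi$ if and only if it has a static potential $N$ with $N|_\Sigma=\phi$.*

(b) *Suppose $g$ is critical and no nonzero static potential vanishes identically on $\Sigma$. If $S_N$ has a negative eigenvalue at some point, then the second variation of $F_\phi$ is positive definite on subspaces of arbitrarily large dimension. In particular, there is a smooth curve $g_t\in\mathcal M$ with $g_0=g$ and $F_\phi(g_t)>F_\phi(g)$ for small $t\ne0$.*

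The assumption on static potentials in (b) holds under the hypothesis of [MST], hence whenever $K\le0$. It also holds whenever $\Sigma$ is not totally geodesic.

**Theorem B.** *Let $\Omega$ be a model domain, and let $S$ be computed from $b$. If $\kappa=1$, assume $H_0>0$. Fix $\alpha\in(0,1)$.*

(a) *The second variation of $F_N$ at $b$ is nonpositive if and only if $S\ge0$.*

(b) *If $S>0$, then (1) holds for every metric $g$ sufficiently $C^{2,\alpha}$-close to $b$ that induces $\gamma$ and has $R_g\ge K$. Equality holds if and only if $g=\Psi^*b$ for a diffeomorphism $\Psi$ of $\Omega$ fixing $\Sigma$ pointwise.*

In $\mathbb R^n$, the condition $S>0$ says that every sum of $n-2$ principal curvatures is positive. It holds, for instance, on thin tubes around closed submanifolds of codimension at least three. In $\mathbb H^3$ it says that both principal curvatures exceed $-\partial_\nu\log N$.

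**Corollary C.** (a) *For a domain $\Omega\subset\mathbb R^3$ with $H_0>0$, the following are equivalent:*

1. *$\Omega$ is convex.*
2. *Inequality (1) holds for all $g$ inducing $\gamma$ with $R_g\ge0$ and $H_g>0$.*
3. *The metric $b$ is a local maximum of $\int_\Sigma H$ on $\mathcal M$ in the $C^\infty$ topology.*

(b) *For every $n\ge3$, both $\mathbb R^n$ and $\mathbb H^n$ contain a domain diffeomorphic to a ball, containing $o$ and with $H_0>0$, on which (1) fails. The violating metrics have $R_g=K$ and $H_g>0$, and can be taken arbitrarily $C^\infty$-close to $b$.*

The failure of (1) is always at most quadratic in $H_g-H_0$.

**Theorem D.** *Let $\Omega$ be any model domain. Let $g,g'$ be metrics inducing $\gamma$, with scalar curvatures at least $K$ and mean curvatures $H,H'$. If $H+H'>0$, then*
$$\int_\Sigma N(H-H_0)\le\int_\Sigma N\,\frac{(H-H_0)^2}{H+H'} .$$

The choice $g'=g$ gives the Hijazi–Montiel inequality in this setting. The choice $g'=b$ gives
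$$\int_\Sigma N\,\frac{2HH_0}{H+H_0}\le\int_\Sigma NH_0\qquad\text{whenever }H+H_0>0 .$$
Thus (1) holds without convexity once $H$ is replaced by the harmonic mean of $H$ and $H_0$.

Outside $\mathbb R^3$, we do not classify the domains on which (1) holds globally.

**Sources of the methods.** The degenerate case of Theorem A(a) uses the second-order obstruction of Fischer and Marsden [FM]. Variations that move the boundary appear in [BMN] and, on a flat product where $S=0$, in [W]. Section 3 adapts Nester's orthonormal-frame form of Witten's argument [N]. Section 5 uses the invertible double of a Dirac operator [BW].

For an endomorphism $B$, we write $\sigma(B)=(\operatorname{tr}B)^2-\operatorname{tr}(B^2)$.

## 2. Proof of Theorem A

### 2.1. The constraint

Let $\mathcal T$ be the space of smooth symmetric 2-tensors $h$ with $h|_{T\Sigma}=0$. The linearized scalar curvature is
$$Lh=\operatorname{div}\operatorname{div}h-\Delta\operatorname{tr}h-\langle\operatorname{Ric},h\rangle .$$
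For a function $V$ on $\Omega$ and a metric $\hat g\in g+\mathcal T$, put
$$\mathcal E_V(\hat g)=\int_\Omega V(R_{\hat g}-K)\,dv_{\hat g}+2\int_\Sigma VH_{\hat g}.$$
The integration by parts in the proof of [MST, Theorem 2.1] uses no eigenvalue hypothesis. For $h\in\mathcal T$ it gives
$$D\mathcal E_V(h)=\int_\Omega V\,Lh+2\int_\Sigma V\,DH(h)=\int_\Omega\langle h,L^*V\rangle . \tag{2}$$
This proves the "if" part of (a).

For a static potential $V$, let $Q_V$ be the Hessian of $\mathcal E_V$ at its critical point $g$. Along a curve in $\mathcal M$ with initial velocity $h$, the second derivative of $F_V$ is $\frac12Q_V(h)$.

Put $P=m\Delta+K$. Then $L(vg)=-Pv$ and $\operatorname{tr}L^*V=-PV$. Let $E$ be the Dirichlet kernel of $P$, and let $Z\subset E$ be the space of static potentials vanishing on $\Sigma$.

A static potential satisfies $\nabla^2V=V(\operatorname{Ric}-Kg/m)$, so it is determined by its 1-jet at one point. Hence $\dim Z\le1$, and a nonzero $V\in Z$ has $\partial_\nu V\ne0$ everywhere on $\Sigma$. In that case the same equation forces $A=0$.

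Split $E=Z\oplus E'$ orthogonally in $L^2$. Since $L^*$ is injective on $E'$, there is a finite-dimensional space $W$ of smooth tensors, compactly supported in the interior, such that $\int\langle z,L^*V\rangle$ is a perfect pairing on $W\times E'$. Define
$$\mathcal Y=\{vg+z:\ v|_\Sigma=0,\ v\perp E,\ z\in W\}.$$

By (2), $L\mathcal T\subset Z^\perp$. Given $\omega\perp Z$, there is a unique $z\in W$ with $\omega-Lz\perp E$, and then a unique admissible $v$ with $-Pv=\omega-Lz$. Thus $L:\mathcal Y\to Z^\perp$ is bijective, and
$$\|v\|_{H^1}+|z|\le C\|L(vg+z)\|_{H^{-1}},\qquad H^{-1}=(H_0^1)^* . \tag{3}$$
Consequently $\mathcal T=\mathcal K\oplus\mathcal Y$, where $\mathcal K=\mathcal T\cap\ker L$. Let $\Pi$ be the projection onto $\mathcal K$.

Let $h$ range over a finite-dimensional subspace of $\mathcal K$. For small $h$, the implicit function theorem in $C^{2,\alpha}$ solves $R(e^v(g+h+z))-K\in Z$ for $(v,z)$. By elliptic regularity, this gives a smooth family of smooth metrics inducing $\gamma$, with
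$$G(h)=g+h+O(|h|^2),\qquad R_{G(h)}-K\in Z . \tag{4}$$
If $Z=0$, this family lies in $\mathcal M$.

### 2.2. The Hessian at high frequency

Put $\|h\|_*=\|h\|_{L^2}+\|Lh\|_{H^{-1}}$.

**Lemma 1.** *For a static potential $V$ and $h\in\mathcal T$, we have $|Q_V(\Pi h)-Q_V(h)|\le C\|h\|_*^2$.*

*Proof.* Write $\Pi h=h+vg+z$ and $h'=h+\Pi h$. By (3),
$$\|v\|_{H^1}+|z|+\|h'\|_*\le C\|h\|_* .$$
The difference to be estimated is $Q_V(h',vg)+Q_V(h',z)$. Moving all derivatives onto $z$ gives $|Q_V(h',z)|\le C\|h'\|_{L^2}|z|$.

Since $v|_\Sigma=0$, the conformal variation formulas and Green's identity give
$$D\mathcal E_V|_{\hat g}(v\hat g)=\int_\Omega v\Big[-m\Delta_{\hat g}V-R_{\hat g}V+\frac n2V(R_{\hat g}-K)\Big]dv_{\hat g}.$$
The bracket vanishes at $\hat g=g$. Differentiating in the direction $h'$ therefore yields
$$Q_V(h',vg)=\int_\Omega v\Big[m\operatorname{div}(h'\nabla V)-\frac m2\langle d\operatorname{tr}h',dV\rangle+\frac{n-2}2V\,Lh'\Big].$$
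One integration by parts bounds this by $C\|v\|_{H^1}\|h'\|_*$. ∎

**Lemma 2.** *Let $V$ be a static potential.*

(i) *If $S_V$ has a negative eigenvalue somewhere, then $Q_V$ is positive definite on subspaces of $\mathcal K$ of arbitrarily large dimension.*

(ii) *If $0\ne V\in Z$, then $Q_V$ is indefinite on $\mathcal K$.*

*Proof.* In a collar write $g=dr^2+\gamma_r$, with $r\le0$ and $\partial_r=\nu$ on $\Sigma$. Extend $A$, $H$ and $S_V$ using the level sets of $r$. In this proof, $\nabla$ and $\Delta$ act along these level sets.

Consider a metric
$$\hat g=\ell^2dr^2+\hat\gamma_{ij}(dx^i+\beta^idr)(dx^j+\beta^jdr)$$
in $g+\mathcal T$ that equals $g$ outside a smaller collar. The level sets have normal $\hat\nu=(\partial_r-\beta)/\ell$ and second fundamental form $B/\ell$, where $B=\frac12(\partial_r\hat\gamma-\mathcal L_\beta\hat\gamma)$. The Gauss and Riccati equations give
$$R_{\hat g}=R_{\hat\gamma}+\ell^{-2}\sigma(B)-2\operatorname{div}_{\hat g}(\hat H\hat\nu)-2\ell^{-1}\Delta_{\hat\gamma}\ell .$$
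After integrating by parts, we obtain, up to a constant independent of $\hat g$,
$$\mathcal E_V(\hat g)=\iint\Big\{\ell\big[V(R_{\hat\gamma}-K)-2\Delta_{\hat\gamma}V\big]+\ell^{-1}\big[V\sigma(B)+2(V_r-\beta V)\operatorname{tr}B\big]\Big\}\,dv_{\hat\gamma}\,dr . \tag{5}$$

(i) For $w$ supported in the smaller collar, take $\hat\gamma=\gamma_r$, $\ell=1+tw_r$ and $\beta=t\nabla w$. Then $B=A-t\nabla^2w$, and the initial velocity is
$$h_w=dr\otimes dw+dw\otimes dr=\mathcal L_{w\partial_r}g-2wA .$$
Since $R_g$ is constant, $Lh_w=-2L(wA)$. Therefore $\|h_w\|_*\le C\|w\|_{H^1(\Omega)}$.

The coefficient of $t^2$ in the integrand of (5) is
$$2w_r\langle S_V,\nabla^2w\rangle+V\sigma(\nabla^2w)+2\Delta w\,\langle\nabla w,\nabla V\rangle+O(|dw|^2).$$
On each level set,
$$\int\Delta w\,\langle\nabla w,\nabla V\rangle=\int\Big(\tfrac12\Delta V\,|\nabla w|^2-\nabla^2V(\nabla w,\nabla w)\Big),$$
$$\sigma(\nabla^2w)=\operatorname{div}\big(\Delta w\,\nabla w-\tfrac12\nabla|\nabla w|^2\big)+\operatorname{Ric}_{\gamma_r}(\nabla w,\nabla w).$$
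So the second and third terms have integrals $O(\int|\nabla w|^2)$. The first term satisfies
$$\int2w_r\langle S_V,\nabla^2w\rangle=-\frac d{dr}\int S_V(\nabla w,\nabla w)+O\Big(\int|dw|^2\Big).$$
Integrating in $r$ and applying Lemma 1 gives
$$Q_V(\Pi h_w)=-2\int_\Sigma S_V(\nabla w,\nabla w)+O\big(\|w\|^2_{H^1(\Omega)}\big). \tag{6}$$

Choose $\vartheta\in C^\infty(\Sigma)$ and a nonempty open set $O\subset\Sigma$ on which $S_V(\nabla\vartheta,\nabla\vartheta)<0$. Fix a compactly supported cutoff $\chi$ with $\chi(0)=1$. For $a\in C_c^\infty(O)$, put
$$w=\lambda^{-1}\chi(\lambda r)\,a\sin(\lambda\vartheta).$$
Then $\|w\|_{H^1}^2=O(\lambda^{-1})$. By (6) and the Riemann–Lebesgue lemma,
$$Q_V(\Pi h_w)\longrightarrow-\int_\Sigma a^2S_V(\nabla\vartheta,\nabla\vartheta)\qquad(\lambda\to\infty).$$
The map $a\mapsto\Pi h_w$ is linear, and the limit is positive definite in $a$. Restricting $a$ to any finite-dimensional space and taking $\lambda$ large proves (i).

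(ii) Choose the sign of $V$ so that $\partial_\nu V<0$ at some boundary point. There $S_V=(\partial_\nu V)\gamma<0$, so (i) gives a positive direction.

At nearby interior points $V>0$. Since $n\ge3$, there is a nonzero trace-free tensor $B_0$, tangential to the level sets, with compact support in the part of the open collar where $V>0$. Put $h=\lambda^{-1}\sin(\lambda r)B_0$. Then $\operatorname{tr}h=0$ and $\operatorname{div}h=O(\lambda^{-1})$, so $\|h\|_*\to0$. Formula (5) with $\ell=1$, $\beta=0$ and $\hat\gamma=\gamma_r+th$, together with Lemma 1, gives
$$Q_V(\Pi h)\to-\tfrac14\int_\Omega V|B_0|^2<0 .\qquad ∎$$

Part (b) of Theorem A follows from Lemma 2(i) and (4).

### 2.3. Critical metrics are static

We first show that the velocities of curves in $\mathcal M$ span $\mathcal K$. If $Z=0$, this follows from (4).

Suppose $Z=\mathbb RV$ with $V\ne0$. By (4), $G(h)\in\mathcal M$ if and only if $\mathcal E_V(G(h))=0$. Let $h,h'\in\mathcal K$ satisfy $Q_V(h)=0$ and $Q_V(h,h')\ne0$. The function
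$$(t,s)\mapsto t^{-2}\mathcal E_V\big(G(t(h+sh'))\big)$$
extends smoothly to $t=0$, where it equals $\frac12Q_V(h+sh')$. By the implicit function theorem, it vanishes along a curve $s(t)$ with $s(0)=0$. So $h$ is a velocity.

By Lemma 2(ii), there is $h_-\in\mathcal K$ with $Q_V(h_-)<0$. If $Q_V(h_+)>0$, the plane spanned by $h_+$ and $h_-$ has signature $(1,1)$. It is spanned by two null vectors, and both are velocities by the previous paragraph. Finally, such vectors $h_+$ exist and span $\mathcal K$, because adding a large multiple of one of them to any vector gives another. This proves the claim.

Now let $g$ be critical, so that $DF_\phi=0$ on $\mathcal K$. For $v\in E$ we have $vg\in\mathcal K$ and $DH(vg)=\frac m2\partial_\nu v$. Hence $\int_\Sigma\phi\,\partial_\nu v=0$. This is the Fredholm condition for solving
$$PN=0,\qquad N|_\Sigma=\phi .$$
By adding an element of $E'$ to $N$, we arrange that $L^*N\perp W$. Since $\operatorname{tr}L^*N=0$, it follows that $L^*N\perp\mathcal Y$. By (2), also $L^*N\perp\mathcal K$. Thus $L^*N\perp\mathcal T$, so $L^*N=0$. ∎

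## 3. Proof of Theorem B

The necessity of $S\ge0$ follows from Theorem A(b). From now on assume $S\ge0$, and $H_0>0$ if $\kappa=1$. The symbols $\nu$ and $A$ refer to $b$, and $T=H_0\gamma-A$. Positive constants $c,C$ depend only on the model domain, $N$ and $\alpha$.

If $\kappa=0$, then $S\ge0$ implies $H_0\ge0$. An inner boundary component would have a point with $H_0<0$, so $\Sigma$ is connected. Lefschetz and Alexander duality then give $H^1(\Omega,\Sigma;\mathbb R)=0$.

Realize the model space as
$$M=\{x_0=\sqrt{1+\kappa|x|^2}\}\subset\mathbb R^{n+1},$$
with the bilinear form $|dx|^2-\kappa\,dx_0^2$. Let $X$ be the position vector. The potential $N$ is the linear function $x_0$, and we also apply it to vectors.

### 3.1. An interior identity

Let $g$ induce $\gamma$. Let $\xi$ be a vector field and $u$ a function on $\Omega$, and suppose that
$$\varepsilon=\|g-b\|_{C^{2,\alpha}}+\|\xi\|_{C^{3,\alpha}}+\|u\|_{C^{2,\alpha}}$$
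is small. Define a map $y:\Omega\to M$ by
$$y=\sqrt{1+\kappa|\xi|_b^2}\,X+\xi .$$
At each point there is a unique isometry $\theta:(T\Omega,g)\to T_yM$ near the identity such that
$$\langle U,(\theta-dy)U'\rangle\ \text{ is symmetric in }U,U'. \tag{7}$$
This follows from the finite-dimensional implicit function theorem, since an infinitesimal rotation of $\theta$ changes the skew part by an arbitrary skew form. The isometry $\theta$ depends smoothly on $g$, $\xi$ and $\nabla\xi$.

In the rest of this subsection, norms and derivatives on $\Omega$ refer to $g$. Let $\mathring\nabla$ be the connection of $M$, pulled back by $y$ and transferred to $T\Omega$ by $\theta$. Put
$$\Gamma=\nabla-\mathring\nabla,\qquad k=I-\theta^{-1}dy,\qquad V=N\circ y,\qquad Y=\theta^{-1}\big((\operatorname{grad}_bN)\circ y\big).$$
Then $|Y|^2=\kappa(V^2-1)$, and each $\Gamma_U$ is skew. In an orthonormal frame write
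$$\Gamma_{ijl}=\langle\Gamma_{e_i}e_j,e_l\rangle,\qquad q_j=\sum_i\Gamma_{iji},\qquad\tau_{ijl}=\Gamma_{ijl}+\Gamma_{jli}+\Gamma_{lij}.$$
We use the norms $|\Gamma|^2=\frac12\sum\Gamma_{ijl}^2$ and $|\tau|^2=\frac16\sum\tau_{ijl}^2$, and set
$$\mu^2=|\Gamma|^2+\kappa|k|^2 .$$

We first note that (7) implies
$$|\tau|+\kappa|k-k^*|\le C\varepsilon\mu . \tag{8}$$
Indeed, $g(U,kU')=\langle\theta U,(\theta-dy)U'\rangle$ and $\theta=dX+O(\varepsilon)$, which bounds $k-k^*$. Next, view $\theta$ as an $\mathbb R^{n+1}$-valued 1-form. Then
$$d\theta(U,U')=\theta(\Gamma_{U'}U-\Gamma_UU')-\kappa\langle(k-k^*)U,U'\rangle\,y=O(\mu).$$
Condition (7) reads $\langle dX\wedge(\theta-dy)\rangle=0$. Its exterior derivative is $\langle dX\wedge d\theta\rangle=0$. Hence $-2\tau=\langle\theta\wedge d\theta\rangle=O(\varepsilon\mu)$, proving (8).

The scalar curvature of $\mathring\nabla$ is $-\kappa\sigma(I-k)$. Contract the relation
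$$R(U,U')=\mathring R(U,U')+(\nabla_U\Gamma)_{U'}-(\nabla_{U'}\Gamma)_U-[\Gamma_U,\Gamma_{U'}]$$
and use $\sum\Gamma_{ijl}\Gamma_{jil}=|\Gamma|^2-|\tau|^2$. This gives
$$R_g-K=\kappa\big(2m\operatorname{tr}k-\sigma(k)\big)-2\operatorname{div}q+|q|^2+|\tau|^2-|\Gamma|^2 . \tag{9}$$

The connection of $M$ is torsion free, so $d^{\mathring\nabla}(I-k)=0$. That is,
$$(\nabla_Uk)U'-(\nabla_{U'}k)U=\Gamma_{U'}(I-k)U-\Gamma_U(I-k)U' .$$
Taking the trace in $U'$ gives
$$U(\operatorname{tr}k)-\sum_i\langle(\nabla_ik)U,e_i\rangle=q((I-k)U)+\operatorname{tr}(\Gamma_Uk). \tag{10}$$
The chain rule and $\operatorname{Hess}_bN=\kappa Nb$ give
$$dV(U)=\langle Y,(I-k)U\rangle,\qquad\nabla_UY=\kappa V(I-k)U+\Gamma_UY . \tag{11}$$

Define the vector field
$$J=Vq-(\operatorname{tr}k)Y+kY .$$
By (10) and (11),
$$\operatorname{div}J=V\operatorname{div}q-\kappa V\big(m\operatorname{tr}k-\sigma(k)\big)+\sum_i\langle k\Gamma_iY,e_i\rangle+\langle(k-k^*)Y,q\rangle-\operatorname{tr}(\Gamma_Yk)-q(Y)\operatorname{tr}k .$$
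Put $\mathsf d=|du+q|+|\operatorname{tr}k|$. We combine this formula with (8) and (9), and use $du=-q+O(\mathsf d)$. Recalling that $Y=0$ when $\kappa=0$, we obtain
$$\begin{aligned}V(R_g-K)+2e^{-u}\operatorname{div}(e^uJ)={}&-V\big(|\Gamma|^2+|q|^2+\kappa|k|^2\big)\\&+2\sum_i\langle\Gamma_iY-q_iY,ke_i\rangle+O(\varepsilon\mu^2+\mu\mathsf d).\end{aligned}$$
Since $\Gamma_i$ is skew,
$$\sum_i|\Gamma_iY-q_iY|^2\le(|\Gamma|^2+|q|^2)|Y|^2 .$$
The two main terms therefore sum to at most $-(V-|Y|)\mu^2$, and $V-|Y|\ge c$. For small $\varepsilon$ we conclude that
$$e^uV(R_g-K)+2\operatorname{div}(e^uJ)\le-c\mu^2+C\mathsf d^2 . \tag{12}$$

### 3.2. The boundary term

Impose the boundary conditions
$$\xi=f\nu,\qquad e^uV=N\qquad\text{on }\Sigma, \tag{13}$$
where the function $f$ is unconstrained. In this subsection, $e_1,\dots,e_m$ is a $\gamma$-orthonormal frame, $\partial_j$ is ambient differentiation along $e_j$, and $\nabla$, $\operatorname{div}$, $\Delta$ act on $\Sigma$.

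Put
$$\rho=\sqrt{1+\kappa f^2},\qquad\nu'=\rho\nu+\kappa fX,\qquad A'=\rho A+\kappa f\gamma .$$
Then $T_yM=T\Sigma\oplus\mathbb R\nu'$ orthogonally, and
$$\partial_jy=(\rho+fA)e_j+\rho^{-1}f_j\nu',\qquad\partial_j\nu'=A'e_j+\kappa\rho^{-1}f_j\,y .$$
By (7), the matrix $\langle e_i,\theta e_j\rangle$ is symmetric. As $\theta$ is an isometry, there is a tangent field $\eta$ on $\Sigma$ such that
$$\theta_j:=\theta e_j=Be_j-\eta_j\nu',\qquad B=\sqrt{I-\eta\otimes\eta},\qquad\mathbf n:=\theta\nu_g=\sqrt{1-|\eta|^2}\,\nu'+\eta .$$
Both $f$ and $\eta$ are $O(\varepsilon)$ in $C^1$. Set $\zeta^2=|\eta|^2+\kappa f^2$, and write $\equiv$ for equality modulo $O(\varepsilon\zeta^2)$.

The definition of $q$ gives $q(\nu_g)=H_g-\sum_j\langle\partial_j\mathbf n,\theta_j\rangle$. Together with (13), this yields $e^u\langle J,\nu_g\rangle=N(H_g-\mathcal H)$, where
$$\mathcal H=\sum_j\langle\partial_j\mathbf n,\theta_j\rangle+\frac{N(\mathbf n)}V\Big(m-\sum_j\langle\partial_jy,\theta_j\rangle\Big)+\sum_j\frac{N(\theta_j)}V\langle\partial_jy,\mathbf n\rangle .$$
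Let $a=\partial_\nu N/N$ and $p=\nabla N/N$, so that $S=N(T+a\gamma)$.

**Lemma 3.** *We have*
$$2\int_\Sigma N(H_0-\mathcal H)=\int_\Sigma\Big[S(\eta+fp,\eta+fp)+\frac{\kappa H_0}Nf^2+O(\varepsilon\zeta^2)\Big].$$

*Proof.* The first term of $\mathcal H$ equals
$$\big\langle\sqrt{1-|\eta|^2}\,A'+\nabla\eta,\,B\big\rangle-\eta\cdot\nabla\sqrt{1-|\eta|^2}+A'(\eta,\eta).$$
Expanding gives
$$\sum_j\langle\partial_j\mathbf n,\theta_j\rangle\equiv H_0+\kappa mf+\operatorname{div}\eta+\tfrac\kappa2H_0f^2-\tfrac12T(\eta,\eta).$$
If $\kappa=0$, the other terms of $\mathcal H$ vanish, as do $a$ and $p$, and the lemma follows.

Let $\kappa=1$. The remaining factors are
$$m-\sum_j\langle\partial_jy,\theta_j\rangle\equiv-H_0f-\tfrac m2f^2+\tfrac12|\eta|^2+\eta\cdot\nabla f,$$
$$\langle\partial_jy,\mathbf n\rangle\equiv\eta_j+f_j+fA(\eta,e_j),$$
$$\frac{N(\mathbf n)}V=a+(1-a^2)f+p\cdot\eta+O(\zeta^2),\qquad\frac{N(\theta_j)}V=p_j-a(\eta_j+fp_j)+O(\zeta^2).$$
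The potential satisfies
$$\Delta N=N(m-aH_0),\qquad\nabla a=Ap-ap,\qquad1-a^2-|p|^2=N^{-2}. \tag{14}$$

The part of $\mathcal H$ that is linear in $(f,\eta)$ is
$$(m-aH_0)f+\operatorname{div}\eta+p\cdot(\eta+\nabla f).$$
Multiplied by $N$, it equals $\operatorname{div}(N\eta+f\nabla N)$, which integrates to zero. The quadratic part is
$$-\tfrac12(T+a\gamma)(\eta,\eta)-f(T+a\gamma)(\eta,p)+\big(a^2H_0-\tfrac12H_0-\tfrac12am\big)f^2-af\,p\cdot\nabla f .$$
By (14), its last term contributes
$$-\int_\Sigma Naf\,p\cdot\nabla f=\frac12\int_\Sigma Nf^2\big[am-a^2H_0+A(p,p)-a|p|^2\big].$$
The total coefficient of $Nf^2$ is therefore
$$-\tfrac12(T+a\gamma)(p,p)-\tfrac12H_0(1-a^2-|p|^2).$$
The last identity in (14) completes the proof. ∎

Integrating (12) and applying Lemma 3, we obtain the following estimate whenever (13) holds:
$$\begin{aligned}2\int_\Sigma N(H_0-H_g)\ge{}&\int_\Omega\big[e^uV(R_g-K)+c\mu^2-C\mathsf d^2\big]\,dv_g\\&+\int_\Sigma\Big[S(\eta+fp,\eta+fp)+\frac{\kappa H_0}Nf^2-C\varepsilon\zeta^2\Big].\end{aligned} \tag{15}$$

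### 3.3. The choice of $\xi$ and $u$

**Lemma 4.** *For $g$ sufficiently $C^{2,\alpha}$-close to $b$, there are $\xi$ and $u$ satisfying (13), with $\mathsf d=0$ and $\varepsilon\le C\|g-b\|_{C^{2,\alpha}}$.*

*Proof.* For $\xi\in C^{3,\alpha}$ normal along $\Sigma$ and $u\in C^{2,\alpha}$, consider the smooth map
$$(g,\xi,u)\mapsto\big(-q-du,\ \operatorname{tr}k,\ (u+\log(V/N))|_\Sigma\big)\in C^{1,\alpha}\times C^{2,\alpha}\times C^{2,\alpha}(\Sigma).$$
By the implicit function theorem, it suffices to show that its derivative in $(\xi,u)$ at $(b,0,0)$ is invertible.

Identify vector fields with 1-forms, and let $\delta=-\operatorname{div}$ be the codifferential of $b$. To first order, (7) gives $k=-\frac12\mathcal L_\xi b$. Then (10) and the Bochner formula give $q=-\frac12\delta d\xi-m\kappa\xi$. The derivative is thus
$$\Lambda(\xi,u)=\big(\tfrac12\delta d\xi+m\kappa\xi-du,\ \ \delta\xi,\ \ u|_\Sigma+af\big).$$

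Let $\Lambda_0$ be the same operator without the term $af$. To solve $\Lambda_0(\xi,u)=(\omega,s,\chi)$, apply $\delta$ to the first equation. This determines $u$ through
$$\Delta u=\delta\omega-m\kappa s,\qquad u|_\Sigma=\chi .$$
Then $\xi$ must solve
$$\tfrac12(\delta d+d\delta)\xi+m\kappa\xi=\omega+du+\tfrac12ds,\qquad\xi|_{T\Sigma}=0,\qquad\delta\xi|_\Sigma=s|_\Sigma .$$
These are the relative boundary conditions for the Hodge Laplacian. They are elliptic, and the corresponding operator is self-adjoint and nonnegative with kernel $H^1(\Omega,\Sigma;\mathbb R)$ (see [Sc]). Either $\kappa=1$ or this kernel vanishes, so there is a unique solution $\xi\in C^{3,\alpha}$.

Applying $\delta$ shows that $\delta\xi-s$ is annihilated by $\frac12\delta d+m\kappa$. It vanishes on $\Sigma$, so it is zero. Thus $\Lambda_0$ is invertible, which settles the case $\kappa=0$.

For $\kappa=1$, the difference $\Lambda-\Lambda_0$ is compact, so it suffices to prove that $\Lambda$ is injective. Let $\Lambda(\xi,u)=0$. Apply (15) with $g=b$, the vector field $t\xi$, and the function
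$$u_t=\log(N/V_t)+t\big(u+dN(\xi)/N\big)=tu+O(t^2),$$
where $V_t$ is the function $V$ associated with $t\xi$. Condition (13) holds exactly, and $\mathsf d=O(t^2)$. Since $S\ge0$, we get
$$0\ge t^2\int_\Sigma\frac{H_0}Nf^2-O(|t|^3).$$
As $H_0>0$, this forces $f=0$. Hence $(\xi,u)\in\ker\Lambda_0=0$. ∎

### 3.4. Conclusion

Use the $\xi$ and $u$ of Lemma 4 in (15). For a smooth curve $g_t\in\mathcal M$ with $g_0=b$, we have $\varepsilon=O(|t|)$. Hence $F_N(b)-F_N(g_t)\ge-C|t|^3$, which proves (a).

Suppose $S>0$. The first two boundary terms in (15) then sum to at least $c\zeta^2$. For $g$ close to $b$ with $R_g\ge K$, it follows that
$$\int_\Sigma N(H_0-H_g)\ge c\int_\Omega(R_g-K+\mu^2)+c\int_\Sigma\zeta^2\ge0 .$$

Equality forces $\mu=0$ and $\zeta=0$. If $\kappa=1$, then $\theta=dy$ and $y=X$ on $\Sigma$, and we put $\Psi=y$. If $\kappa=0$, then $\theta-dX$ is closed and vanishes on $T\Sigma$. Since $H^1(\Omega,\Sigma;\mathbb R)=0$, we have $\theta=d\Psi$ with $\Psi=X$ on $\Sigma$.

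In both cases $g=\Psi^*b$. The map $\Psi$ is $C^1$-close to the identity and fixes $\Sigma$, so it is a diffeomorphism of $\Omega$. It is smooth because it is an isometry. The converse is immediate. ∎

## 4. Proof of Corollary C

(a) Statement 2 implies statement 3 because $H_0>0$.

When $n=3$ and $\kappa=0$, the eigenvalues of $S=H_0\gamma-A$ are the two principal curvatures. By Theorem A(b), statement 3 implies $A\ge0$. A connected domain with $A\ge0$ is convex, which is statement 1.

That statement 1 implies statement 2 is the theorem of Shi and Tam. For completeness, we reduce it to the strictly convex case [ST1]. Approximate $\Sigma$ smoothly by strictly convex surfaces with induced metrics $\gamma_j$, and choose metrics $g_j\to g$ inducing $\gamma_j$. For large $j$, solve
$$-8\Delta_{g_j}v_j+(R_{g_j}-R_g)v_j=0,\qquad v_j|_\Sigma=1 .$$
Then $v_j\to1$ smoothly. The metric $v_j^4g_j$ has scalar curvature $v_j^{-4}R_g\ge0$ and positive mean curvature. Apply [ST1] and let $j\to\infty$.

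(b) Choose a smooth, proper, convex function $\psi\ge0$ on $\mathbb R^{n-2}$ that vanishes on the closed unit ball and has positive definite Hessian outside it. The convex body
$$\{x_1^2+x_2^2+\psi(x_3,\dots,x_n)\le1\}$$
has $H_0>0$. Perturb $\psi$ slightly in $C^2$ so that it has a nondegenerate local maximum at $0$. The perturbed domain is still a ball with $H_0>0$. At its boundary points with $x_3=\dots=x_n=0$, exactly $n-2$ principal curvatures are negative. So $H_0\gamma-A$ has a negative eigenvalue there.

In $\mathbb H^n$, use a copy of this domain scaled by a small factor $\lambda$ in normal coordinates at $o$. As $\lambda\to0$, the eigenvalues of $\lambda S$ converge to those of the Euclidean tensor, so one of them is negative.

In both cases Theorem A(b) gives the required metrics. Their mean curvature is positive by continuity. ∎

## 5. Proof of Theorem D

Give $\Omega$ the spin structure of the model space. The metrics $g,g',b$ induce the same boundary metric, so their spinor bundles are identified along $\Sigma$. The identification respects the boundary Dirac operator $\mathcal D$ and the self-adjoint involution $s=i\nu\cdot$, which anticommutes with $\mathcal D$.

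For each metric, put
$$\nabla^\pm_U=\nabla_U\pm\tfrac{i\kappa}2U\cdot,\qquad D^\pm=\sum_ie_i\cdot\nabla_i^\pm,\qquad\mathcal D^\pm=\mathcal D\mp\tfrac{m\kappa}2s .$$
Then $(D^\pm)^*=D^\mp$ and $s\mathcal D^\pm s=-\mathcal D^\mp$. We use the standard spinorial Reilly formula (see [HM, HMR]):
$$\int_\Omega\Big(|\nabla^\pm\psi|^2+\tfrac14(R-K)|\psi|^2-|D^\pm\psi|^2\Big)=\int_\Sigma\Big(\langle\mathcal D^\pm\psi,\psi\rangle-\tfrac H2|\psi|^2\Big). \tag{16}$$

Let $\psi_0$ be a $\nabla^+$-parallel spinor of the model space. It satisfies $\mathcal D^+\psi_0=\frac12H_0\psi_0$ on $\Sigma$. We claim that there are smooth spinors $\psi,\psi'$ with
$$D_g^+\psi=0,\qquad D_{g'}^-\psi'=0,\qquad\psi-s\psi'=\psi_0\ \text{ on }\Sigma . \tag{17}$$

The symbol of $\mathcal D\oplus\mathcal D$ interchanges the complementary subbundles $\{\psi=s\psi'\}$ and $\{\psi=-s\psi'\}$. Each therefore defines an elliptic local boundary condition [BB, §7]. By Green's formula, the adjoint of the homogeneous problem (17) is
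$$D_g^-\psi=0,\qquad D_{g'}^+\psi'=0,\qquad\psi=-s\psi'\ \text{ on }\Sigma .$$
For a solution of this problem, add the two formulas (16). The boundary Dirac terms cancel, leaving
$$\|\nabla^-\psi\|^2+\|\nabla^+\psi'\|^2\le-\tfrac12\int_\Sigma(H+H')|\psi|^2 .$$
So both spinors are parallel for their connections and vanish on $\Sigma$, hence vanish identically. The Fredholm alternative now solves (17).

Put $\varphi=s\psi'$ on $\Sigma$, so that $\psi=\psi_0+\varphi$. Applying (16) to $\psi$ and to $\psi'$ gives
$$\int_\Sigma H|\psi_0+\varphi|^2\le\int_\Sigma\Big(H_0|\psi_0|^2+2H_0\operatorname{Re}\langle\psi_0,\varphi\rangle+2\langle\mathcal D^+\varphi,\varphi\rangle\Big),$$
$$2\int_\Sigma\langle\mathcal D^+\varphi,\varphi\rangle=-2\int_\Sigma\langle\mathcal D^-\psi',\psi'\rangle\le-\int_\Sigma H'|\varphi|^2 .$$
Combining these and completing the square, we get
$$\begin{aligned}\int_\Sigma(H-H_0)|\psi_0|^2&\le\int_\Sigma\Big(-2(H-H_0)\operatorname{Re}\langle\psi_0,\varphi\rangle-(H+H')|\varphi|^2\Big)\\&\le\int_\Sigma\frac{(H-H_0)^2}{H+H'}|\psi_0|^2 .\end{aligned}$$

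Finally, sum over a basis of parallel spinors that is orthonormal at $o$. Along the geodesic from $o$ with unit tangent $e$, in a parallel frame, $\psi_0(r)=\exp(-\tfrac{i\kappa r}2e\cdot)\psi_0(o)$. The operator $ie\cdot$ has eigenvalues $\pm1$ with equal multiplicities. Hence $\sum|\psi_0|^2=2^{\lfloor n/2\rfloor}N$, and the theorem follows. ∎
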